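\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Weyl}{\operatorname{Weyl}}

\title[Nodal solutions for the Yamabe problem with boundary]
{Least-energy nodal solutions for the Yamabe problem with boundary: low dimensions and umbilic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

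\begin{document}

\begin{abstract}
On a positive compact Riemannian manifold $(M,g)$ with boundary we study
\[
-\Delta_gu+c_nR_gu=a_n|u|^{\frac4{n-2}}u\ \text{ in }M,\qquad
\partial_{\nu}u+d_nh_gu=b|u|^{\frac2{n-2}}u\ \text{ on }\partial M,
\]
for arbitrary $b\in\R$. Clapp, Pellacci and Pistoia found a sign-changing solution of least energy when $n\ge7$ and $\partial M$ has a nonumbilic point. We prove that one also exists when $n=4,5$, and when $\partial M$ is umbilic, the Weyl tensor is nonzero at a boundary point, $n\ge6$ and $n\ne10$. In low dimensions it comes from a mountain pass argument. Minimization cannot work there: we show that the infimum of the energy on the nodal Nehari set is always attained if and only if $n\ge7$ in the first setting, and $n\ge11$ in the second. The method also gives a nodal solution of the Yamabe equation on every positive closed manifold of dimension $6\le n\le9$ that is not locally conformally flat.
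\end{abstract}

\maketitle

\section{An overview and the statement of the main results}

Let $(M,g)$ be a connected compact smooth Riemannian manifold of dimension $n\ge3$ with nonempty boundary, and let $b\in\R$. We look for sign-changing solutions of
\begin{equation}\label{P}
\begin{cases}
L_gu:=-\Delta_gu+c_nR_gu=a_n|u|^{p-2}u&\text{in }M,\\
\mathcal B_gu:=\partial_\nu u+d_nh_gu=b|u|^{q-2}u&\text{on }\partial M.
\end{cases}
\end{equation}
Here $R_g$ is the scalar curvature, $h_g$ the mean curvature, $\nu$ the outer normal, and
\[
p=\tfrac{2n}{n-2},\quad q=\tfrac{2(n-1)}{n-2},\quad a_n=n(n-2),\quad c_n=\tfrac{n-2}{4(n-1)},\quad d_n=\tfrac{n-2}2 .
\]
The manifold is always assumed to be \emph{positive}, that is,
\[
Q(u):=\int_M(|\nabla u|^2+c_nR_gu^2)+d_n\int_{\partial M}h_gu^2
\]
is positive definite on $H^1(M)$. We write $J$ for the energy of \eqref{P}, and $\mu_1(M)$, $\mu_2(M)$ for its infima on the Nehari manifold and on the nodal Nehari set; see Section \ref{sec:setting}.

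Positive solutions of \eqref{P} correspond to conformal metrics of constant scalar curvature and constant boundary mean curvature. After the work of Cherrier \cite{Ch} and Escobar \cite{Es}, Han and Li \cite{HL} proved that $\mu_1(M)$ is attained by a positive solution if $\mu_1(M)<\mu_1(B_b)$, where $B_b$ is a spherical cap determined by $b$. They verified this inequality when $n\ge5$ and $\partial M$ has a nonumbilic point. Chen, Ruan and Sun \cite{CRS} treated, among other cases, $n=4$, and umbilic boundaries along which the Weyl tensor does not vanish identically.

On closed manifolds that are not locally conformally flat, Ammann and Humbert \cite{AH} obtained a nodal solution of the Yamabe equation by minimization when $n\ge11$. Clapp, Pistoia and Tavares \cite{CPT} reached $n=10$ under an extra assumption. Premoselli and V\'etois \cite{PV2} showed that the minimum is not attained near the round sphere if $n\le10$.

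For \eqref{P}, Clapp, Pellacci and Pistoia proved that $\mu_2(M)$ is attained by a sign-changing solution if $n\ge7$ and $\partial M$ has a nonumbilic point, for $b\ge0$ in \cite{CPP1} and for $b<0$ in \cite{CPP2}. The last remark of \cite{CPP2} leaves $n=5,6$ open. For $b=0$, nodal solutions had been obtained by Ho and Pyo under an assumption on the Weyl tensor along $\partial M$. We know that work only through the accounts in \cite{CPP1,CPP2}, which quote it for $n\ge7$, and we claim no priority for the existence of a nodal solution in that case.

In this paper a \emph{least-energy sign-changing solution} is a sign-changing solution whose energy does not exceed that of any other. The property proved in \cite{CPP1,CPP2}, namely $J(u)=\mu_2(M)$, is stronger, and in low dimensions the two must be distinguished.

\begin{theorem}\label{main}
Let $b\in\R$ and assume one of the following.
\begin{itemize}
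\item[(H1)] $\partial M$ contains a nonumbilic point, $n\ge4$ and $n\ne6$.
\item[(H2)] $\partial M$ is umbilic, $\Weyl_g\ne0$ at some point of $\partial M$, $n\ge6$ and $n\ne10$.
\end{itemize}
Then \eqref{P} has a least-energy sign-changing solution $u$, and $J(u)<2\mu_1(B_b)$. If $n\ge7$ in \textup{(H1)}, or $n\ge11$ in \textup{(H2)}, then $J(u)=\mu_2(M)$.
\end{theorem}

Case (H1) with $n\ge7$ is the result of \cite{CPP1,CPP2}. The dimensions in the last assertion are optimal for every $b$. In particular, the question of attaining $\mu_2(M)$ for $n=5,6$ has a negative answer.

\begin{theorem}\label{sharp}
Let $b\in\R$. In each of the following cases the closed $n$-ball carries a positive metric, with the stated property, for which every sign-changing solution of \eqref{P} has energy strictly greater than $\mu_2(M)$:
\begin{itemize}
\item[$(i)$] $3\le n\le6$, and $\partial M$ has a nonumbilic point;
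\item[$(ii)$] $4\le n\le10$, $\partial M$ is umbilic and $\Weyl_g\not\equiv0$ on $\partial M$;
\item[$(iii)$] $n\ge3$, and $M$ is not conformally equivalent to a spherical cap.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{main} also applies when there is no boundary.

\begin{theorem}\label{closed}
Let $(M,g)$ be a connected positive closed manifold of dimension $6\le n\le9$ that is not locally conformally flat. Then $L_gu=a_n|u|^{p-2}u$ has a least-energy sign-changing solution, and its energy is less than $2\mu_1(\mathbb S^n)$.
\end{theorem}

By \cite[Theorem 2.1]{PV2}, no nodal solution satisfies this bound near the round sphere if $n\le5$. We do not settle the borderline dimensions $n=6$ in (H1) and $n=10$ in (H2); see Remark \ref{rem}.

The idea is as follows. Below the level $2\mu_1(B_b)$, compactness is lost along functions of the form $\pm(v-\text{bubble})$, with $v$ a positive solution. In low dimensions the interaction with $v$ outweighs the curvature and drives the bubble to concentrate. The two choices of sign then behave like two local minima at infinity, and we look for a mountain pass between them. To keep it away from infinity, we decrease simultaneously $J$ and a perturbation of $J$ that rewards concentration. This produces solutions of a perturbed equation. They cannot blow up, because the perturbation and the interaction enter the Pohozaev identity with the same sign.

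Several ingredients come from earlier work. Minimax levels below twice the bubbling threshold were used for the Brezis--Nirenberg problem in \cite{DS,CW}. The deformation localized near the nodal Nehari set follows \cite{BWW,CPP2}, and a multiplier with a prescribed sign appears in Schechter's bounded mountain pass lemma \cite{Sc}. Pohozaev obstructions to low-energy nodal blow-up are due to Premoselli and V\'etois \cite{PV1} for closed manifolds; see also \cite{CAP}.

Section \ref{sec:setting} contains the preliminaries. Section \ref{sec:mp} gives the mountain pass argument, Section \ref{sec:comp} the compactness result, and Section \ref{sec:crit} the resulting criterion. Theorems \ref{main} and \ref{closed} are proved in Section \ref{sec:test}, and Theorem \ref{sharp} in Section \ref{sec:sharp}. A pointwise estimate is deferred to the Appendix.

\section{The variational setting}\label{sec:setting}

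We write $\|u\|=Q(u)^{1/2}$, $|u|_s$ for the norm of $L^s$, $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$. Set
\begin{gather*}
J(u):=\frac12Q(u)-\frac{a_n}p\int_M|u|^p-\frac bq\int_{\partial M}|u|^q,\\
\N:=\{u\ne0:J'(u)[u]=0\},\quad \E:=\{u:u^\pm\in\N\},\quad
\mu_1(M):=\inf_\N J,\quad\mu_2(M):=\inf_\E J .
\end{gather*}
These infima are conformal invariants \cite{CPP1}. Each $w\ne0$ has a unique positive multiple $t_ww\in\N$, which depends continuously on $w$. For $w\in\N$,
\begin{equation}\label{fiber}
\frac d{ds}J(sw)=(s-s^{q-1})Q(w)+a_n(s^{q-1}-s^{p-1})|w|_p^p,
\end{equation}
and both terms have the sign of $1-s$. Hence $\Psi(w):=\max_{s>0}J(sw)=J(t_ww)$ for all $w\neq0$. The inequalities $\int_{\partial M}|w|^q\le C\|w\|\,|w|_p^{p/2}$ and $|w|_p\le C\|w\|$ show that $|w|_p$ is bounded away from zero on $\N$. The functional
\[
G(u):=J(u)-\frac1qJ'(u)[u]=\frac{Q(u)}{2(n-1)}+a_n\Big(\frac1q-\frac1p\Big)|u|_p^p
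\]
is coercive and weakly lower semicontinuous. It agrees with $J$ on $\N$, and $G(u)=G(u^+)+G(u^-)$. If $w\ne0$ and $J'(w)[w]\le0$, then $t_w\le1$. Therefore
\begin{equation}\label{sub}
G(w)\ge\mu_1(M),\quad\text{with equality only if $w$ is a minimizer of $J$ on $\N$.}
\end{equation}

\subsection{Bubbles}
Let $\HH$ be $\R^n_+$ or $\R^n$, and let $J_\HH$, $G_\HH$ be the corresponding functionals on $D^{1,2}(\HH)$. Denote by $\U$ the set of positive critical points of $J_\HH$, called bubbles. For $\HH=\R^n_+$ they are the dilations and tangential translations of
\[
U(x):=\big(1+|x'|^2+(x_n-T)^2\big)^{-\frac{n-2}2},\qquad T:=-\tfrac b{n-2},
\]
see \cite{LZ}. For $\HH=\R^n$ all translations are allowed \cite{CGS}. The metric $U^{4/(n-2)}|dx|^2$ on $\R^n_+\cup\{\infty\}$ is, up to a constant factor, that of the cap $B_b$. Bubbles minimize $J_\HH$ on its Nehari manifold, and
\[
\mu:=\mu_1(B_b)=J_{\R^n_+}(U)<\mu_1(\mathbb S^n);
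\]
see \cite{HL} and \cite[Section 3]{CPP1}. The next lemma is the local form of the stability estimate of Bianchi and Egnell \cite{BE}.

\begin{lemma}\label{stab}
If $d:=\dist(y,\U)$ is small enough, then $d\le C\|J_\HH'(y)\|$. If also $J_\HH'(y)[y]=0$, then $J_\HH(y)\ge J_\HH(U)+d^2/C$.
\end{lemma}

\begin{proof}
The kernel of $J_\HH''(U)$ is the tangent space of $\U$. For $\R^n$ this is in \cite{BE}. For $\R^n_+$, the linearized problem is conformally equivalent to $-\Delta\varphi=n\varphi$, $\partial_\nu\varphi=(\cot\theta_0)\varphi$ on a cap $\{\theta\le\theta_0\}$ of the unit sphere. Separate variables. In degree $0$ the regular solution $\cos\theta$ violates the boundary condition. In degree $1$ the function $\sin\theta$ is a positive solution, so the quadratic form is nonnegative in that degree and positive definite in higher degrees. Thus the kernel has dimension $n=\dim\U$.

By invariance we may assume that $U$ is the bubble closest to $y$, so $y-U$ is orthogonal to the kernel. Since $J_\HH''(U)$ is a compact perturbation of the identity, the first claim follows from $J_\HH'(y)=J_\HH''(U)(y-U)+o(d)$. The tangent space of the Nehari manifold at $U$ is the $J_\HH''(U)$-orthogonal complement of $U$, and $J_\HH''(U)\ge0$ on it by minimality. So $J_\HH''(U)$ is coercive on it modulo the kernel, and Taylor's formula gives the second claim.
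\end{proof}

\begin{lemma}\label{null}
If $w_k\in\N$ and $w_k\rh0$, then $\liminf J(w_k)\ge\mu$.
\end{lemma}

\begin{proof}
We may assume that $(|\nabla w_k|^2+|w_k|^p)dv_g+|w_k|^qd\sigma_g$ converges weakly to a finite measure. Given $\delta>0$, choose finitely many cut-off functions $\chi_i$ with disjoint supports, such that the closure of $\{\sum\chi_i\ne1\}$ has measure less than $\delta$. Choose each support inside a chart with values in $\R^n_+$ in which $g$ is $\delta$-close to the Euclidean metric. Translate the functions $\chi_iw_k$ tangentially so that their supports are disjoint, and call their sum $y_k$. As $w_k\to0$ in $L^2(M)$ and $L^2(\partial M)$, the three terms of $J_{\R^n_+}(y_k)$ differ from those of $J(w_k)$ by $O(\delta)+o(1)$. Hence $\mu\le\max_sJ_{\R^n_+}(sy_k)\le J(w_k)+O(\delta)+o(1)$.
\end{proof}

\subsection{Coordinates}\label{coord}
Fix a large integer $N$ and a point $o\in M$. There is a metric $\tilde g=\phi^{4/(n-2)}g$, with $\phi(o)=1$, such that $\det\tilde g=1+O(|x|^N)$ in its normal coordinates at $o$ if $o$ is interior \cite[Section 5]{LP}, or in its Fermi coordinates if $o\in\partial M$ \cite[Proposition 3.1]{Ma}. The bounds are uniform in $o$ and along $C^\infty$-convergent sequences of metrics. Write $\tilde g=\exp H+O(|x|^N)$, where $H$ is a trace-free polynomial with homogeneous parts $H^{(j)}$, $j\ge1$. We use the following known facts; see also \cite[Section 2]{Al}.
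\begin{itemize}
\item At an interior point, $\mathrm{Ric}_{\tilde g}(o)=0$, and $\phi-1$, $H$ and $R_{\tilde g}$ are $O(|x|^2)$.
\item At a boundary point, $H_{in}=0$ and $h_{\tilde g}=O(|x|^{N-1})$. Moreover $H^{(1)}=x_nS$, where $S$ is a nonzero multiple of the trace-free second fundamental form at $o$.
\item If $\partial M$ is umbilic, then $H^{(1)}=0$ and $H^{(2)}=A(x')+x_n^2S$. Here $S$ is constant, tangential and trace-free, and $A_{ij}=-\frac13\bar R_{ikjl}x_kx_l$, where the curvature tensor $\bar R$ of $\partial M$ at $o$ is Ricci-flat. Thus $Ax'=0$ and $\partial_jA_{ij}=0$. The size of $H^{(2)}$ is comparable to $|\Weyl_g(o)|$.
\end{itemize}
By \cite[Proposition 26]{Br}, the scalar curvature of $\exp H$ is
\begin{equation}\label{scal}
\partial_{ij}H_{ij}-\partial_i(H_{il}\partial_jH_{jl})+\tfrac12\partial_iH_{il}\partial_jH_{jl}-\tfrac14|\partial H|^2+O(|H|^2|\partial^2H|+|H||\partial H|^2).
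\end{equation}
So the part of $L_{\tilde g}$ that is linear in $H$, and its bilinear form, are
\[
\K_Hu:=\partial_i(H_{ij}\partial_ju)+c_n(\partial_{ij}H_{ij})u,\qquad
E_H(u,v):=\int_\HH\big(-H_{ij}\partial_iu\,\partial_jv+c_n(\partial_{ij}H_{ij})uv\big).
\]
Let $H$ be any trace-free symmetric tensor with compact support, with $H_{in}=0$ if $\HH=\R^n_+$. Then $E_H(u,v)=\int_\HH(\K_Hu)v$, and
\begin{equation}\label{first}
E_H(V,V)=0\qquad\text{for every }V\in\U .
\end{equation}
To see this, integrate by parts twice and note that $c_n\partial_{ij}(V^2)-\partial_iV\partial_jV$ is a multiple of $\delta_{ij}$.

\section{A mountain pass on the nodal Nehari set}\label{sec:mp}

Fix the exponent $r:=\frac{2n-1}{n-2}\in(q,p)$. The ratio $\vartheta(w):=|w|_r/|w|_p$ is bounded above, and it is small when $w$ is concentrated. For $\tau\ge0$, we say that $u$ \emph{solves $(P_\tau)$} if $u^\pm\ne0$ and
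\begin{equation}\label{Pt}
\begin{cases}
L_gu=a_n|u|^{p-2}u+\sum_\pm\big(\kappa_\pm|u^\pm|^{p-2}-\lambda_\pm|u^\pm|^{r-2}\big)u^\pm&\text{in }M,\\
\mathcal B_gu=b|u|^{q-2}u&\text{on }\partial M,
\end{cases}
\end{equation}
with constants satisfying $\lambda_\pm|u^\pm|_r^r=\tau$ and $0\le\kappa_\pm\le C_0\tau$. Here $C_0$ is fixed with $|w|_p^{-p}\le C_0$ on $\N$. Weak solutions are of class $C^2(M)$ by standard regularity theory \cite{Ch}. The solutions of $(P_0)$ are the sign-changing solutions of \eqref{P}.

\begin{proposition}\label{mp}
Let $c<2\mu$. Assume that there is a continuous curve $(u_\theta)_{\theta\in\R}$ in $\E^c:=\E\cap\{J\le c\}$ such that
\begin{equation}\label{path}
\lim_{\theta\to-\infty}\vartheta(u_\theta^-)=0,\qquad\lim_{\theta\to+\infty}\vartheta(u_\theta^+)=0 .
\end{equation}
Then for every $\tau_0>0$ there are $\tau\in[0,\tau_0]$ and a solution $u$ of $(P_\tau)$ with $G(u)\le c$.
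\end{proposition}

\begin{proof}
\textbf{Step 1: The minimax level.}
The set $\E^c$ is bounded. By Lemma \ref{null} there is $\eta>0$ with $\max\{\vartheta(u^+),\vartheta(u^-)\}\ge\eta$ on $\E^c$. On the open set $\{u:u^\pm\ne0\}$, which contains a uniform neighborhood of $\E$, consider the $C^1$ functionals
\[
\Lambda(u):=\log\vartheta(u^+)+\log\vartheta(u^-),\qquad I:=J+\tau_0\Lambda .
\]
Note that $\Lambda(su^++tu^-)=\Lambda(u)$ for $s,t>0$. Choose points $v_0,v_1$ on the curve with $\vartheta(v_0^-)<\eta$, $\vartheta(v_1^+)<\eta$ and $I(v_i)\le2\tau_0\log\eta-1$. Let $\mathcal C$ be the family of compact connected subsets of $\E^c$ that contain $v_0$ and $v_1$, and set
\[
c_*:=\inf_{K\in\mathcal C}\max_KI .
\]
Each $K\in\mathcal C$ contains a point with $\vartheta(u^+)=\vartheta(u^-)\ge\eta$. Hence $c_*\ge2\tau_0\log\eta\ge I(v_i)+1$.

\smallskip\noindent\textbf{Step 2: The deformation.}
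We claim that there are $u_j\in H^1(M)$ and $\tau_j\in[0,\tau_0]$ with
\begin{equation}\label{PS}
\dist(u_j,\E^c)\to0,\qquad I(u_j)\to c_*,\qquad J'(u_j)+\tau_j\Lambda'(u_j)\to0 .
\end{equation}
If not, there is a small $\beta\in(0,1)$ such that every point of the segment $[\nabla J(u),\nabla I(u)]$ has norm at least $\beta$ whenever $\dist(u,\E^c)<3\beta$ and $|I(u)-c_*|<3\beta$. The unit vector $X$ in the direction of the point of least norm of this segment satisfies $J'(u)X\ge\beta$ and $I'(u)X\ge\beta$.

Fix a small square $\square$ centered at $(1,1)$ such that $\|su^++tu^--u\|\le\beta$ for $u\in\E^c$ and $(s,t)\in\square$. By \eqref{fiber} there is $\delta\in(0,\beta^2/4]$ such that
\[
J(su^++tu^-)\le J(u)-3\delta\qquad\text{for }u\in\E^c,\ (s,t)\in\partial\square .
\]
A partition of unity and a cut-off give a locally Lipschitz vector field $X$ with $\|X\|\le1$ along which $J$ and $I$ are nondecreasing. We can arrange that $X=0$ unless $\dist(u,\E^c)<3\beta$ and $|I-c_*|<2\delta$, and that $I'X\ge\beta/2$ where $\dist(u,\E^c)\le2\beta$ and $|I-c_*|\le\delta$. Let $\Phi$ be the flow of $-X$ at time $\beta$.

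Take $K\in\mathcal C$ with $\max_KI\le c_*+\delta$, and set $w(u,s,t):=\Phi(su^++tu^-)$ on $K\times\square$. Then $w^\pm\neq0$, $J(w)\le c$ and $I(w)\le c_*-\delta$. Moreover $w=su^++tu^-$ if $(s,t)\in\partial\square$ or $u\in\{v_0,v_1\}$. Thus
\[
f(u,s,t):=\big(J'(w)[w^+],\,J'(w)[w^-]\big)
\]
has degree $1$ on $\square$ for each $u\in K$, and its only zero over $v_i$ is $(v_i,1,1)$.

These two zeros lie in the same component of $f^{-1}(0)$. Otherwise this compact set splits into disjoint compact sets $Z_0\ni(v_0,1,1)$ and $Z_1\ni(v_1,1,1)$. The degree of $f(u,\cdot)$ near $Z_0$ is then a locally constant function on $K$, equal to $1$ at $v_0$ and to $0$ at $v_1$, which is impossible. The image of this component under $w$ belongs to $\mathcal C$, and $I\le c_*-\delta$ on it. This contradiction proves \eqref{PS}.

\smallskip\noindent\textbf{Step 3: The weak limit.}
We have $J(u_j)\le c+o(1)$ and $G(u_j)\le c+o(1)$. So $\Lambda(u_j)$ is bounded below, and $|u_j^\pm|_r$ is bounded away from zero. After passing to a subsequence, $\tau_j\to\tau$ and $u_j\rh u$, with strong convergence in $L^r$. Hence $u^\pm\ne0$ and $G(u)\le c$. Passing to the limit in \eqref{PS} gives \eqref{Pt}, with $\lambda_\pm=\tau|u^\pm|_r^{-r}$ and $\kappa_\pm=\tau\lim|u_j^\pm|_p^{-p}$.
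\end{proof}

\section{Compactness below twice the bubbling threshold}\label{sec:comp}

In this section $g_k\to g$ in $C^\infty$, $g$ is positive, and quantities attached to the $k$-th term of a sequence refer to $g_k$. We first state a lemma on subsolutions, which is proved in the Appendix.

\begin{lemma}\label{point}
Let $z_k\ge0$ be nonzero Lipschitz functions, with $z_k\rh z$ in $H^1(M)$, which satisfy in the weak sense
\begin{equation}\label{subsol}
L_{g_k}z_k\le(a_n+o(1))z_k^{p-1}\ \text{ in }M,\qquad\mathcal B_{g_k}z_k\le bz_k^{q-1}\ \text{ on }\partial M .
\end{equation}
Let $x_k$ be a maximum point of $z_k$, and set
\[
\eps_k:=z_k(x_k)^{-\frac2{n-2}},\qquad\omega_k:=\eps_k+\dist(\cdot,x_k),\qquad\Theta_k:=\eps_k^{\frac{n-2}2}\omega_k^{2-n}.
\]
\begin{itemize}
\item[$(a)$] If $z=0$, then $\eps_k\to0$.
\item[$(b)$] If $\eps_k\to0$, then along a subsequence the rescalings of $z_k$ at $x_k$ by the factor $\eps_k$ converge locally weakly to some $Y\in D^{1,2}(\HH)\setminus\{0\}$ with $J_\HH'(Y)[Y]\le0$. Moreover $G_\HH(Y)\ge\mu$ and $\liminf G(z_k)\ge G(z)+G_\HH(Y)$.
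\item[$(c)$] If $z=0$ and $\limsup G(z_k)<2\mu$, then $z_k\le C\Theta_k$ on $M$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{comp}
Let $u_k$ solve $(P_{\tau_k})$ for the metric $g_k$, with $\tau_k\to0$ and $c:=\limsup G(u_k)<2\mu$. Assume one of the following:
\begin{itemize}
\item[(C1)] $n\le5$;
\item[(C2)] $n=6$ and $\partial M$ is umbilic for $g$;
\item[(C3)] $n\le9$ and $\partial M$ is umbilic for every $g_k$;
\item[(C4)] $n=10$, $\partial M$ is umbilic for every $g_k$, $\Weyl_g=0$ on $\partial M$, and $c\le\mu_1(M,g)+\mu$.
\end{itemize}
Then a subsequence converges weakly to a sign-changing solution of \eqref{P} for $g$, whose energy is at most $c$.
\end{proposition}

\begin{proof}
We pass to subsequences freely and often drop the index $k$. Let $u_k\rh v$. If $v$ changes sign, then $\lambda_\pm,\kappa_\pm\to0$. So $v$ solves \eqref{P} and $J(v)=G(v)\le c$. Otherwise we may assume that $z_k:=-u_k^-\rh0$. We derive a contradiction in five steps.

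\smallskip\noindent\textbf{Step 1: The shape of $u_k$.}
By Kato's inequality, both $u_k^+$ and $z_k$ satisfy \eqref{subsol}. Lemma \ref{point} gives $\liminf G(z_k)\ge\mu$, and hence $\limsup G(u_k^+)<\mu$. By the same lemma, $u_k^+$ is bounded in $L^\infty$, $v\ne0$, and $z_k\le C\Theta$. From now on $x_k,\eps,\omega,\Theta,Y$ refer to $z_k$, and $x_k\to\xi$.

We have $\lambda_+\le C\tau$. By $(b)$ and $(c)$, $|z_k|_r^r$ is comparable to $\eps^{1/2}$. Therefore
\begin{equation}\label{abs}
\lambda_-\le C\tau\eps^{-1/2},\qquad\lambda_-z_k^{r-1}\le C\tau\eps^{n/2}\omega^{-n-1},\qquad|\lambda_-z_k^{r-1}|_{p'}\le C\tau .
\end{equation}
It follows that $Y\in\U$ and that $v$ solves \eqref{P}. By the strong maximum principle and Hopf's lemma, $v>0$ on $M$.

Now write Green's formula for $u_k$. The data coming from $u_k^+$ are bounded and converge in every $L^s$, $s<\infty$, so their contribution tends to $v$ uniformly. The data coming from $z_k$ are $O(\eps^{n/2}\omega^{-n-1})$ in $M$ and $O(\eps^{n/2}\omega^{-n})$ on $\partial M$. By \eqref{kernel} with $a=n-1$,
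\begin{equation}\label{shape}
|u_k-v|\le o(1)+C\Theta\qquad\text{uniformly on }M .
\end{equation}

\smallskip\noindent\textbf{Step 2: The neck.}
Let $d:=\dist(x_k,\partial M)$. We define a point $o$ and a radius $\vr$ in three cases.
\begin{itemize}
\item[(I)] $d/\eps$ is bounded. Then $\HH=\R^n_+$; we let $o$ be the point of $\partial M$ nearest to $x_k$, and $\vr:=\sqrt\eps$.
\item[(II)] $d/\sqrt\eps\to\infty$. Then $\HH=\R^n$; we let $o:=x_k$ and $\vr:=\sqrt\eps$.
\item[(III)] $d/\eps\to\infty$ and $d\le C\sqrt\eps$. Then $\HH=\R^n$; we let $o:=x_k$ and $\vr:=d/8$.
\end{itemize}
In cases (II) and (III), $c\ge G(v)+G_\HH(Y)\ge\mu_1(M,g)+\mu_1(\mathbb S^n)$. So they cannot occur under (C4), and we may assume $n\le9$ in these cases.

We use the coordinates of Section \ref{coord} at $o$, extending the metrics across $\partial M$ if $o$ is interior, and we write $u:=u_k/\phi$. Let $D_R:=\{x\in\HH:|x|<R\}$, let $\Sigma_R$ be the spherical part of its boundary, and set
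\[
\sigma:=(\eps/\vr)^{\frac{n-2}2}\to0 .
\]
The function $\omega$ is comparable to $\eps+|x|$. Since $\vr\le C\sqrt\eps$, we have $|u|\le C\Theta$ in $D_{5\vr}$. Schauder estimates at the scale $\omega$, together with \eqref{abs}, give
\begin{equation}\label{C2}
|\nabla^ju|\le C\omega^{-j}\Theta\qquad\text{in }D_{4\vr},\quad j=0,1,2 .
\end{equation}

The functions $\vr^{n-2}\eps^{-(n-2)/2}u(\vr x)$ are bounded by $C(1+|x|^{2-n})$. Away from the origin they converge in $C^1_{\rm loc}$ to a harmonic function $\hat u$, which satisfies the Neumann condition on the limit of the rescaled boundary. In case (III) we choose the first axis so that this limit is $\{x_1=8\}$. Reflection and Liouville's theorem give constants $\alpha,\beta$ with
\[
\hat u=\beta-\alpha|x|^{2-n}\ \text{ in (I), (II)},\qquad
\hat u=\beta-\alpha|x|^{2-n}-\alpha|x-16e_1|^{2-n}\ \text{ in (III)}.
\]
Integrate the equation over $D_\vr$, divide by $\eps^{(n-2)/2}$, and use \eqref{abs} and dominated convergence. This gives
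\[
(n-2)|\Sigma_1|\,\alpha=a_n\int_\HH Y^{p-1}+b\int_{\partial\HH}Y^{q-1}=-\lim_{R\to\infty}\int_{\Sigma_R}\partial_\nu Y>0 .
\]
In cases (I) and (II), \eqref{shape} gives $\hat u\ge v(\xi)-C|x|^{2-n}$, so $\beta\ge v(\xi)>0$.

\smallskip\noindent\textbf{Step 3: The distance to a bubble.}
Set $\gamma:=\frac{n-2}4$. Under each of (C1)--(C4), $H^{(j)}=0$ for $j<\gamma$, and $H^{(\gamma)}\to0$ if $\gamma$ is an integer. Hence there are $\delta=\delta_k\to0$, $\delta\ge\vr$, such that
\begin{equation}\label{flat}
|\partial^jH|\le\delta\,\omega^{\gamma-j}\qquad\text{in }D_{4\vr},\quad j=0,1,2 .
\end{equation}
Since $2\gamma<n-2$ and $\vr\le C\sqrt\eps$,
\begin{equation}\label{weights}
|\omega^{\gamma-1}\Theta|_2+|\omega^{\gamma-2}\Theta|_{p'}\le C\eps^\gamma\le C\sigma .
\end{equation}
Let $F(x,u)$ be the right-hand side of the first equation in \eqref{Pt}, with $\lambda_\pm$ replaced by $\lambda_\pm\phi^{r-p}$. By conformal covariance, \eqref{scal}, \eqref{C2} and \eqref{flat},
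\begin{equation}\label{eq}
-\Delta u+\K_Hu=F(x,u)+O(\delta^2\omega^{2\gamma-2}\Theta)\qquad\text{in }D_{4\vr}.
\end{equation}
In case (I) we also have $-\partial_nu=b|u|^{q-2}u+O(\omega^{N-1}\Theta)$ on $\{x_n=0\}$.

Let $\chi$ be a radial cut-off at scale $\vr$, equal to $1$ on $D_{2\vr}$ and supported in $D_{3\vr}$. Then $\|J_\HH'(\chi u)\|\le C(\sigma+\tau)$. Indeed, the terms due to the cut-off are $O(\sigma)$ by \eqref{C2}, those due to the metric are $O(\sigma)$ by \eqref{weights}, and those containing $\kappa_\pm$ or $\lambda_\pm$ are $O(\tau)$ by \eqref{abs}. By \eqref{C2} and dominated convergence, the rescalings of $\chi u$ tend to $-Y$ in $D^{1,2}(\HH)$. Lemma \ref{stab} and Hardy's inequality give $V\in\U$, whose rescalings tend to $Y$, such that
\begin{equation}\label{w}
w:=\chi u+V\qquad\text{satisfies}\qquad|\nabla w|_2+|w/\omega|_2\le C(\sigma+\tau).
\end{equation}
The bubble $V$ also satisfies \eqref{C2}.

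\smallskip\noindent\textbf{Step 4: The Pohozaev identity for dilations.}
Multiply \eqref{eq} by $Zu:=x\cdot\nabla u+\frac{n-2}2u$ and integrate over $D_\vr$. The Laplacian contributes $-P$, where
\[
P:=\int_{\Sigma_\vr}\Big(\partial_\nu u\,Zu-\frac\vr2|\nabla u|^2\Big)=O(\sigma^2),
\]
plus, in case (I), an integral over $\{x_n=0\}$. The critical nonlinearities, including those with coefficients $\kappa_\pm$, are invariant under dilations. They leave only terms on $\Sigma_\vr$ and its edge, of size $O(\sigma^p+\sigma^q)$. The error terms in \eqref{eq} and in the boundary condition contribute $o(\sigma^2)$, by \eqref{weights}.

The term with $\lambda_+$ contributes $O(\tau\vr^n)$. The term with $\lambda_-$ contributes $(c_r+o(1))\tau$ to the right-hand side, where
\[
c_r:=\frac nr-\frac{n-2}2>0 .
\]
This follows on integrating by parts, because $\lambda_-|z_k|_r^r=\tau$, and because $z_k\le C\Theta$ makes both the integral of $\lambda_-z_k^r$ outside $D_\vr$ and the boundary term $o(\tau)$.

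It remains to estimate $\int_{D_\vr}(\K_Hu)Zu$. Multiplying $H$ by a cut-off supported in $D_\vr$ and equal to $1$ on $D_{\vr/2}$ changes this by $O(\delta\vr^\gamma\sigma^2)$. Differentiating \eqref{first} along the dilations of $V$ gives $E_H(V,ZV)=0$. Since $u=w-V$ on $D_\vr$,
\[
|E_H(u,Zu)|=\Big|E_H(w,Zu)-\int_{D_\vr}(\K_HV)Zw\Big|
\le C\delta\int_{D_\vr}\omega^{\gamma-1}\Theta\Big(|\nabla w|+\frac{|w|}\omega\Big)\le C\delta\sigma(\sigma+\tau),
\]
by \eqref{weights} and \eqref{w}. Altogether,
\begin{equation}\label{poho}
P+c_r\tau=o(\sigma^2+\tau).
\end{equation}
In cases (I) and (II), Step 2 gives $P/\sigma^2\to\frac{(n-2)^2}2|\Sigma_1|\,\alpha\beta>0$. As $\tau\ge0$, this contradicts \eqref{poho}.

\smallskip\noindent\textbf{Step 5: The Pohozaev identity for translations.}
Only case (III) is left. There $\gamma<2$, and \eqref{poho} gives $\tau\le C\sigma^2$.

We may assume that $V$ is radial. Indeed, denote by a tilde the rescaling by $\eps$. On the unit ball $|\Delta\tilde w|\le C|\tilde w|+C(\eps^2+\tau)$, and $\eps^2\le C\sigma$. So \eqref{w} and elliptic estimates give $|\nabla\tilde w(0)|\le C\sigma$. Since $o=x_k$ and $\nabla\phi(o)=0$, we have $\nabla\tilde u(0)=0$. Hence the center of $\tilde V$ is $O(\sigma)$, and moving it to the origin preserves \eqref{w}.

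Now multiply the equation $L_{\tilde g}u=F(x,u)$ by $\vr\,\partial_1u$ and integrate over $D_\vr$. The Euclidean Laplacian contributes
\begin{equation}\label{force}
\vr\int_{\Sigma_\vr}\Big(\tfrac12|\nabla u|^2\nu_1-\partial_\nu u\,\partial_1u\Big)
=-\big((n-2)|\Sigma_1|\,\alpha\,\partial_1\hat h(0)+o(1)\big)\sigma^2,
\end{equation}
where $\hat h:=\beta-\alpha|x-16e_1|^{2-n}$. Note that $\partial_1\hat h(0)\ne0$. After integration by parts, $F$ contributes $O(\sigma^p)+o(\tau)=o(\sigma^2)$. With $a:=\tilde g^{-1}-\mathrm{Id}$, the remaining terms equal
\[
-\frac\vr2(I_1+c_nI_2)+o(\sigma^2),\qquad
I_1:=\int_{D_\vr}\partial_1a_{ij}\,\partial_iu\,\partial_ju,\qquad I_2:=\int_{D_\vr}(\partial_1R_{\tilde g})u^2 .
\]
Since $\gamma<2$, \eqref{weights} and \eqref{w} imply
\[
\int_{D_\vr}\omega^2\Theta^2\le C\vr^{4-2\gamma}\sigma^2=o(\sigma^2),\qquad\text{and hence}\qquad\int_{D_\vr}\Theta|w|=o(\sigma^2).
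\]
The Gauss lemma gives $a_{ij}x_j=0$, so $x_i\partial_1a_{ij}=-a_{1j}$. Also $\partial_ja_{1j}=O(|x|^2)$, because $\mathrm{Ric}_{\tilde g}(o)=0$. Write $\nabla V=V_1(|x|)\,x$, where $|V_1|\le C\omega^{-2}\Theta$, and substitute $u=w-V$ in $I_1$. The term quadratic in $V$ vanishes. The term quadratic in $w$ is $O(\vr\sigma^2)$. The mixed term is
\[
2\int_{D_\vr}a_{1j}V_1\partial_jw=-2\int_{D_\vr}(\partial_ja_{1j})V_1w=O\Big(\int_{D_\vr}\Theta|w|\Big).
\]
In $I_2$, the function $\partial_1R_{\tilde g}$ is linear up to $O(|x|^2)$, and $V^2$ is even. Thus $|I_2|\le C\int_{D_\vr}(\omega^2\Theta^2+\Theta|w|)$. So $I_1$ and $I_2$ are $o(\sigma^2)$, and nothing balances \eqref{force}. This is the desired contradiction.
\end{proof}

\section{A criterion for the existence of a least-energy nodal solution}\label{sec:crit}

In high dimensions we use the criterion of \cite[Theorem 2.8]{CPP1} for $b\geq0$ and \cite[Theorem 5.1]{CPP2} for $b<0$. It states that $\mu_2(M)$ is attained by a sign-changing solution if
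\begin{equation}\label{crit}
\mu_1(M)<\mu\qquad\text{and}\qquad\mu_2(M)<\mu_1(M)+\mu .
\end{equation}
In low dimensions it is replaced by the following one.

\begin{theorem}\label{abstract}
Assume that $n\le5$, or that $n\le9$ and $\partial M$ is umbilic. If for some $c<2\mu$ there is a continuous curve in $\E^c$ satisfying \eqref{path}, then \eqref{P} has a least-energy sign-changing solution, with energy at most $c$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{mp} with $\tau_0=1/k$, and then Proposition \ref{comp} with $g_k=g$. This gives a sign-changing solution with energy at most $c$. Now take a sequence that minimizes $J$ among all sign-changing solutions, and apply Proposition \ref{comp} again, with $\tau_k=0$.
\end{proof}

\section{The test function}\label{sec:test}

Let $\xi\in\partial M$. Set $m=1$ if $\xi$ is nonumbilic, and $m=2$ if $\partial M$ is umbilic and $\Weyl_g(\xi)\ne0$. In this section $\omega=\eps+|x|$ and $\Theta=\eps^{(n-2)/2}\omega^{2-n}$. Estimates of the following kind are due to \cite{HL,CRS}. We need arbitrarily small supports and a rate, so we give a short proof that covers all $b$ at once. As in \cite{Br2}, the correction of the bubble is generated by a vector field.

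\begin{lemma}\label{test}
Let $n\ge2m+2$. There are $\eps_0,C>0$ and a continuous family $(W_\eps)_{0<\eps\le\eps_0}$ of nonnegative functions, supported in any prescribed neighborhood of $\xi$, such that $W_\eps+\omega|\nabla W_\eps|\le C\Theta$, $|W_\eps|_p\to|U|_p$ and
\[
\Psi(W_\eps)\le\mu-\eps^{2m}/C .
\]
\end{lemma}

\subsection{The proof of Lemma \ref{test}}
By conformal invariance we may work with $\tilde g$. By Section \ref{coord}, the first nonzero part of $H$ is $H^{(m)}=A+x_n^mS$, with $A=0$ if $m=1$. Let $\psi$ be a smooth function of the form $S(x',x')\bar\psi(|x'|,x_n)$ with
\[
|\psi|+(1+|x|)|\nabla\psi|\le C(1+|x|)^{m+2-n}.
\]
For a fixed radial cut-off $\chi$ with small support, the function
\[
W_\eps(x):=\chi(x)\,\eps^{-\frac{n-2}2}(U+\eps^m\psi)(x/\eps)
\]
is nonnegative for small $\eps$. We expand $J(W_\eps)$ to second order in $(H,\psi)$, using \eqref{scal}. The first-order terms vanish, up to errors due to the cut-off, by \eqref{first} and $J_{\R^n_+}'(U)=0$. In the second-order terms we use $\partial_jH^{(m)}_{ij}=0$ and $A\nabla U=0$. We obtain
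\begin{equation}\label{expand}
2J(W_\eps)=2\mu+\eps^{2m}\F_{1/\eps}(\psi)+O\Big(\eps^{n-2}+\int_{|x|<1}\omega^{2m-1}\Theta^2\Big),
\end{equation}
where
\begin{align*}
\F_L(\psi):=\int_{0<x_n<L}\Big(&\tfrac12x_n^{2m}|S\nabla U|^2-\tfrac{c_n}4\big(|\partial A|^2+m^2x_n^{2m-2}|S|^2\big)U^2-2x_n^mS\nabla U\cdot\nabla\psi\\
&+|\nabla\psi|^2-(p-1)a_nU^{p-2}\psi^2\Big)-(q-1)b\int_{x_n=0}U^{q-2}\psi^2 .
\end{align*}
The error in \eqref{expand} is $o(\eps^{2m})$ if $n>2m+2$, and $O(\eps^{2m})$ if $n=2m+2$. Since $S(x',x')$ has mean zero on the spheres $|x'|=\text{const}$, the same expansion gives $J'(W_\eps)[W_\eps]=O(\eps^{2m}|\log\eps|)$. Hence $\Psi(W_\eps)=J(W_\eps)+o(\eps^{2m})$. It therefore suffices to find $\psi$ such that $\lim_{L\to\infty}\F_L(\psi)$ is negative if $n>2m+2$, and is $-\infty$ if $n=2m+2$.

Write $t=x_n$, $s^2=1+(t-T)^2$ and $D=Sx'\cdot\nabla$. For a constant $k$ set
\[
\psi_0:=\tfrac12a(t)\,DU,\qquad a(t):=\tfrac12(t^m+k).
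\]
The function $DU$ satisfies the linearized boundary condition, and
\[
(-\Delta-(p-1)a_nU^{p-2})DU=-2S_{ij}\partial_{ij}U .
\]
Since the field $Sx'$ is divergence-free, on each slice $\{x_n=t\}$ we have
\[
-\int(S_{ij}\partial_{ij}U)DU=\int S\nabla U\cdot\nabla DU=\int|S\nabla U|^2 .
\]
Integrating by parts, we see that the terms of $\F_L(\psi_0)$ that involve $S$ add up to
\[
\int_{0<t<L}\Big(\tfrac12(a-t^m)^2|S\nabla U|^2+\tfrac14a'(t)^2(DU)^2-\tfrac{c_n}4m^2t^{2m-2}|S|^2U^2\Big)+O(L^{2m+2-n}).
\]
The slice integrals are Beta integrals. With a constant $C_n>0$,
\[
\int U^2=C_ns^{3-n},\qquad\int|S\nabla U|^2=(n-3)c_nC_n|S|^2s^{1-n},\qquad\int(DU)^2=2c_nC_n|S|^2s^{3-n}.
\]
Consequently, with $\varphi(t):=t^m-k$,
\begin{equation}\label{FL}
\begin{gathered}
\F_L(\psi_0)=-\frac{c_n}4\int_{0<t<L}|\partial A|^2U^2+\frac{c_nC_n}8|S|^2\mathcal G_L(k)+O(L^{2m+2-n}),\\
\mathcal G_L(k):=\int_0^L\big((n-3)\varphi^2s^{1-n}-\varphi'^2s^{3-n}\big)\,dt .
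\end{gathered}
\end{equation}

\emph{The case $n>2m+2$.} As $(A,S)\ne0$, it is enough to find $k$ with $\mathcal G_\infty(k)<0$. Take $k=(\max\{T,0\})^m$ and integrate the identity
\[
\varphi'^2s^{3-n}-(n-3)\varphi^2s^{1-n}=\Big(\varphi'-\frac\varphi{t-T}\Big)^2s^{3-n}+\frac d{dt}\Big(\frac{\varphi^2s^{3-n}}{t-T}\Big).
\]
If $T>0$, the last term integrates to $\varphi(0)^2s(0)^{3-n}/T>0$, so $\mathcal G_\infty(k)<0$. If $T\le0$, we get $\mathcal G_\infty(0)\le0$. Since $\mathcal G_\infty'(0)<0$, any small $k>0$ works.

\emph{The case $m=2$, $n=6$.} Take $k=0$. The integrand of $\mathcal G_L$ is asymptotic to $-1/t$, and $\int|\partial A|^2U^2=\infty$ unless $A=0$. So $\F_L(\psi_0)\to-\infty$.

\emph{The case $m=1$, $n=4$.} Take $k=0$. Then \eqref{FL} gives $\F_L(\psi_0)=O(1)$. With $\psi_1:=S(x',x')(1+|x|^2)^{-3/2}$ and $|\theta|\le1$,
\[
\F_L(\psi_0+\theta\psi_1)=2\theta\int_{\R^4_+\cap\{1<|x|<L\}}(\nabla\psi_0-x_nS\nabla U)\cdot\nabla\psi_1+O(\theta^2\log L)+O(1).
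\]
At the cost of $O(1)$ we may replace $U$, $\psi_0$, $\psi_1$ by their leading terms $|x|^{-2}$, $-\frac12x_nS(x',x')|x|^{-4}$, $S(x',x')|x|^{-3}$. The field $\nabla\psi_0-x_nS\nabla U$ then becomes divergence-free. So the integral equals
\[
\frac12\int_{1<|x'|<L}S(x',x')^2|x'|^{-7}\,dx'+O(1),
\]
which is a positive multiple of $\log L$ up to $O(1)$. A small $\theta<0$ gives $\F_L(\psi_0+\theta\psi_1)\to-\infty$. \qed

\subsection{The proof of Theorem \ref{main}}\label{proofmain}
Let $m=1$ under (H1) and $m=2$ under (H2). Then $n\ge2m+2$ and $n\ne4m+2$.

Suppose that $n<4m+2$. The condition on $\xi$ is open in $\partial M$, so Lemma \ref{test} gives two families with disjoint supports, centered at distinct points. Let $w_{1,\eps}$ and $w_{2,\eps}$ be their multiples in $\N$. Then $\vartheta(w_{i,\eps})\to0$ as $\eps\to0$. Set
\[
u_\theta:=w_{1,\eps_1}-w_{2,\eps_2},\qquad\eps_1:=\eps_0\min\{1,e^{-\theta}\},\quad\eps_2:=\eps_0\min\{1,e^\theta\}.
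\]
This curve lies in $\E$ and satisfies \eqref{path}, and $J(u_\theta)\le2\mu-\eps_0^{2m}/C$. Theorem \ref{abstract} applies.

Suppose that $n>4m+2$. Lemma \ref{test} gives $\mu_1(M)<\mu$, so $\mu_1(M)$ is attained by a smooth positive function $u_0$ \cite{HL}. Cut off $W_\eps$ between the radii $\sqrt\eps$ and $2\sqrt\eps$, keeping the inner part. Cut off $u_0$ between the radii $2\sqrt\eps$ and $3\sqrt\eps$, keeping the outer part. For both functions, each term of $J$ changes by $O(\eps^{(n-2)/2})$, and the new supports do not overlap. Hence
\begin{equation}\label{upper}
\mu_2(M)\le\mu_1(M)+\Psi(W_\eps)+O(\eps^{\frac{n-2}2}).
\end{equation}
Since $\frac{n-2}2>2m$, condition \eqref{crit} holds, and $\mu_2(M)<2\mu$ is attained by a sign-changing solution. \qed

\subsection{The proof of Theorem \ref{closed}}
Delete all boundary terms, and set $\HH=\R^n$ and $\mu=\mu_1(\mathbb S^n)$. The proofs of Lemmas \ref{null} and \ref{point} and of Proposition \ref{mp} are unchanged. In Proposition \ref{comp} only case (II) occurs, and \eqref{flat} holds because $n\le9$. So Theorem \ref{abstract} holds. Take two points where $\Weyl_g\ne0$. For $n\ge6$, Aubin's test functions, that is, bubbles in conformal normal coordinates cut off at any fixed small radius, satisfy $\Psi<\mu$ for all small $\eps$ \cite[Section 5]{LP}. The curve of Section \ref{proofmain}, built from these functions, completes the proof. \qed

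\section{The optimal dimensions for attaining $\mu_2(M)$}\label{sec:sharp}

We now prove Theorem \ref{sharp}. Let $M=\R^n_+\cup\{\infty\}$. Fix a nonzero function $\zeta\in C_c^\infty(\{x_n>0\})$ and a nonzero tangential trace-free symmetric matrix $S$. Set
\[
g_t:=U^{\frac4{n-2}}\exp(tH),\qquad H:=\zeta(x)\sin(\ell x_n)S .
\]
These metrics are positive for small $t$. They have the same volume element, and they agree with the metric $g_0$ of the cap near $\partial M$. By \eqref{scal} and \eqref{first},
\[
Q_{g_t}(1)-Q_{g_0}(1)=t^2\Big(-\frac{c_n}4\int|\partial_nH|^2U^2+O(1)\Big)+O_\ell(t^3),
\]
where $O(1)$ is uniform in $\ell$. We fix $\ell$ so large that the coefficient of $t^2$ is negative. Then $\mu_1(M,g_t)<\mu$ for small $t\ne0$.

\begin{lemma}\label{gap}
For small $t\ne0$, every sign-changing solution for $g_t$ has energy greater than $\mu_1(M,g_t)+\mu$.
\end{lemma}

\begin{proof}
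Suppose that $u_k$ are counterexamples for $t_k\to0$. One of the functions $|u_k^\pm|$, which we call $z_k$, vanishes on at least half of the volume of $M$. The other has energy at least $\mu_1(M,g_{t_k})$, so $J_{g_{t_k}}(z_k)=G(z_k)\le\mu$. The sequence $(z_k)$ satisfies \eqref{subsol}; let $z_k\rh z$.

If $z\ne0$, then \eqref{sub} for $g_0$ shows that $z$ is a minimizer and that the convergence is strong. If $z=0$, Lemma \ref{point} gives $G_\HH(Y)=\mu$. Then $\HH=\R^n_+$ and $Y\in\U$ by \eqref{sub}, and this profile carries all the energy. In both cases $\dist(Uz_k,\U)\to0$ in $D^{1,2}(\R^n_+)$.

Choose $s_k\to1$ so that $y_k:=s_kUz_k$ lies on the Nehari manifold of $J_{\R^n_+}$. Let $V_k\in\U$ be closest to $y_k$, at distance $d_k\to0$. Every $V\in\U$ satisfies
\[
\|V\|_{C^1(\operatorname{supp}\zeta)}\le C\inf_{\R^n_+}V/U .
\]
Indeed, if $V$ has scale $\lambda$ and tangential center $a'$, then $(\lambda/(1+\lambda^2+|a'|^2))^{(n-2)/2}$ lies between the two sides, up to constants. Since $y_k$ vanishes on a set of fixed $U^pdx$-measure,
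\[
0<\inf V_k/U\le C|V_k-y_k|_p\le Cd_k .
\]
Therefore $d_k>0$ and $\|y_k\|_{H^1(\operatorname{supp}\zeta)}\le Cd_k$. By Lemma \ref{stab}, for large $k$,
\[
\mu\ge J_{g_{t_k}}(z_k)\ge J_{g_{t_k}}(s_kz_k)\ge J_{\R^n_+}(y_k)-C|t_k|d_k^2\ge\mu+(C^{-1}-C|t_k|)d_k^2>\mu,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Whenever $\mu_1(M)<\mu$, inequality \eqref{upper}, applied to a cut-off bubble, gives $\mu_2(M)\le\mu_1(M)+\mu$. Fix $g=g_t$ as in Lemma \ref{gap}. As $\mu_1(M,g)<\mu$, it is not conformal to a cap, and this proves $(iii)$.

Let $\zeta_1$ be a cut-off equal to $1$ near the origin. For $m=1,2$ set
\[
g^{(k)}:=U^{\frac4{n-2}}\exp\big(tH+k^{-1}\zeta_1x_n^mS\big).
\]
If $m=1$, the origin is nonumbilic. If $m=2$ and $n\ge4$, the boundary is umbilic and the Weyl tensor is nonzero at the origin. Also $g^{(k)}\to g$ in $C^\infty$, and $\mu_1(M,g^{(k)})\to\mu_1(M,g)<\mu$.

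Suppose that infinitely many $g^{(k)}$ admit a sign-changing solution with energy at most $\mu_1(M,g^{(k)})+\mu$. Proposition \ref{comp} applies with $\tau_k=0$: under (C1) or (C2) if $m=1$ and $n\le6$, and under (C3) or (C4) if $m=2$ and $n\le10$. It gives a sign-changing solution for $g$ with energy at most $\mu_1(M,g)+\mu$, contrary to Lemma \ref{gap}. So $g^{(k)}$ has the property required in $(i)$ or $(ii)$ for large $k$.
\end{proof}

\begin{remark}[The dimensions that are not covered]\label{rem}
\emph{If $n=4m+2$, that is, $n=6$ in (H1) or $n=10$ in (H2), the curvature term and the interaction are both of order $\eps^{2m}$ in \eqref{poho} and \eqref{upper}. Theorem \ref{sharp} shows that $\mu_2(M)$ need not be attained in these dimensions. We have neither proved nor disproved that a sign-changing solution always exists there. We also leave open the case $n<2m+2$, where Lemma \ref{test} is not available.}
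\end{remark}

\appendix
\section{The pointwise estimate}

\begin{proof}[Proof of Lemma \ref{point}]
$(a)$ Testing \eqref{subsol} with $z_k$ gives
\[
\|z_k\|^2\le C\Big(\int_Mz_k^p+\int_{\partial M}z_k^q\Big)\le C(\|z_k\|^p+\|z_k\|^q).
\]
So the middle term is bounded away from zero. This is impossible along a subsequence that is bounded in $L^\infty$ and tends weakly to $0$.

$(b)$ The rescalings $\tilde z_k$ are bounded by $1$, equal $1$ at one point, and satisfy linear differential inequalities with bounded coefficients. By the local maximum principle, their $L^2$ norms on the unit ball around that point are bounded away from zero. Hence the weak limit $Y$ is nonzero. It belongs to $D^{1,2}(\HH)$ and is a subsolution of the limit problem, so $J_\HH'(Y)[Y]\le0$. By \eqref{sub}, $G_\HH(Y)\ge\mu$.

Up to terms that converge, $G(z_k)$ is the integral of a positive density. Lower semicontinuity, applied on $B(x_k,R\eps_k)$ and outside a small ball around $\lim x_k$, gives the last assertion.

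$(c)$ We first claim that
\begin{equation}\label{decay}
\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{\omega_k\ge R\eps_k}\omega_k^{\frac{n-2}2}z_k=0 .
\end{equation}
Otherwise there are points $y_k$ such that $s_k:=\omega_k(y_k)$ satisfies $s_k/\eps_k\to\infty$ and $s_k^{(n-2)/2}z_k(y_k)\ge\theta>0$.

Suppose that $s_k^{(n-2)/2}z_k$ is unbounded on $B(y_k,s_k/4)$. Let $y_k'$ maximize $(s_k/2-\dist(\cdot,y_k))^{(n-2)/2}z_k$ on $B(y_k,s_k/2)$, and rescale at $y_k'$ by $z_k(y_k')^{-2/(n-2)}$. The rescalings are locally bounded. As in $(b)$, they produce a second profile of energy at least $\mu$, carried by $B(y_k,s_k/2)$.

Suppose instead that $s_k^{(n-2)/2}z_k$ is bounded on $B(y_k,s_k/4)$. The local maximum principle gives $\int_{B(y_k,s_k/4)}z_k^2\ge s_k^2/C$, so $s_k\to0$. Rescaling at $y_k$ by $s_k$ again produces a nonzero subsolution, of energy at least $\mu$. At this scale $B(x_k,R\eps_k)$ shrinks to a point.

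In both cases the second profile is disjoint from the first, so $\limsup G(z_k)\ge2\mu$. This proves \eqref{decay}.

We now drop the index $k$. The Green function of $(L_{g_k},\mathcal B_{g_k})$ is positive and bounded by $C\dist(x,y)^{2-n}$. Thus $z_k\le C\,\mathcal I[z_k^{p-1},z_k^{q-1}]$, where
\[
\mathcal I[f_1,f_2](x):=\int_M\dist(x,\cdot)^{2-n}f_1+\int_{\partial M}\dist(x,\cdot)^{2-n}f_2 .
\]
Splitting the integrals at distance $\omega(x)/2$ from $x$, we obtain
\begin{equation}\label{kernel}
\mathcal I[\omega^{-a-2},\omega^{-a-1}]\le
\begin{cases}C\omega^{-a}&\text{if }0<a<n-2,\\ C\eps^{n-2-a}\omega^{2-n}&\text{if }a>n-2.\end{cases}
\end{equation}
Fix $a<n-2$ with $(p-1)a>n$ and $(q-1)a>n-1$. Set $\Omega:=\eps^{a-\frac{n-2}2}\omega^{-a}$ and $N_k:=\max_Mz_k/\Omega$. Let $\theta>0$. By \eqref{decay} where $\omega\ge R\eps$, and by $z_k\le\eps^{-(n-2)/2}$ elsewhere,
\[
z_k^{p-1}\le(\theta N_k+C_\theta)\,\omega^{-2}\Omega,\qquad z_k^{q-1}\le(\theta N_k+C_\theta)\,\omega^{-1}\Omega
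\]
for large $k$. Then \eqref{kernel} gives $N_k\le C(\theta N_k+C_\theta)$. Choosing $\theta$ small, we get $z_k\le C\Omega$.

By the choice of $a$, there is $a'>n-2$ such that
\[
z_k^{p-1}\le C\eps^{a'-\frac{n-2}2}\omega^{-a'-2},\qquad z_k^{q-1}\le C\eps^{a'-\frac{n-2}2}\omega^{-a'-1}.
\]
The second case of \eqref{kernel} now gives $z_k\le C\Theta_k$.
\end{proof}

\end{document}
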